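# An exact and complete test of single-source inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the primordial density perturbation was produced by one scalar field or by several. The existing loop-protected test compares soft limits of the bispectrum and trispectrum. It holds to leading-logarithm accuracy, and we show that some multiple-source models pass it. For local non-Gaussianity we replace it with a linear differential identity for the position-space four-point function, which is exact at all loop orders. For fields with a common spectrum, or with generic power-law tilts, the identity holds if and only if there is a single source, even when the spectrum is unknown. The same derivatives, evaluated on one tetrahedron, give a sharp lower bound on the number of sources.

**Introduction:** The correlation functions of the curvature perturbation $\zeta$ are among the few records of the fields that were light during inflation. A basic question to ask of them is how many of those fields contributed to $\zeta$. In a single-source scenario $\zeta$ is a local function of one Gaussian field, which may be a curvaton or a modulating field rather than the inflaton [1]. In a multiple-source scenario it is a function of several.

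The standard discriminant is the Suyama–Yamaguchi inequality [2],
$$\tau_{\rm NL}\ge (6f_{\rm NL}/5)^2, \tag{1}$$
which a single source saturates at tree level. The inequality follows from positivity [3–5], extends to a tower of soft limits [6], and remains the basis of observational forecasts [7]. Loops, however, destroy its saturation even for one source [8,9]. Tasinato, Byrnes, Nurmi and Wands [10] repaired this by averaging products of spectra measured in small patches. For the power spectrum $P$, the squeezed bispectrum $B$ and the collapsed trispectrum $T$ they found
$$\langle B^2\rangle\le\langle PT\rangle, \tag{2}$$
with equality for one source, at every loop order in the leading-logarithm approximation.

Two problems remain. Relation (2) relies on soft limits and on discarding subleading logarithms. It also works in only one direction: a strict inequality excludes a single source, but saturation does not establish one. One could instead map $\zeta$ to a field with a Gaussian one-point distribution and test that field for Gaussianity [11]. This requires the local map to be invertible, as stressed by Veermäe [12], whose exact position-space treatment of one-field models is the closest precursor of our approach.

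We solve both problems within the local Ansatz used in [10]. We first derive an exact single-source identity, Eq. (6). We then obtain the exact form of (2), Eq. (10), and exhibit models with any number of sources that saturate it. Next we construct an observable, Eq. (14), that equals one only for a single source and never exceeds the number of sources. Finally we prove that (6) characterizes a single source without prior knowledge of the field spectrum. The identity itself is a short consequence of a classical theorem of Price [13]. Our main results are its converse and the bounds, which to our knowledge are new.

**The four-point function of the local Ansatz.** We consider
$$\zeta(\mathbf x)=N\big(\sigma^1(\mathbf x),\dots,\sigma^n(\mathbf x)\big), \tag{3}$$
where the $\sigma^a$ are independent, statistically homogeneous and isotropic Gaussian fields. They have zero mean and unit variance, since background values and amplitudes can be absorbed in $N$.

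The correlation functions $\rho_a(r)$ include any infrared and ultraviolet cutoffs. We take them to be smooth for $r>0$ and to come from ordinary power spectra, so that the covariance of a field at four distinct points is non-singular. We assume that $N$ is non-constant and continuously differentiable, and that $N$ and its field-space gradient $\nabla N$ grow at most exponentially. No Taylor expansion of $N$ is needed.

Let $V$ be the span of all values of $\nabla N$, known in approximation theory as the active subspace [14]. Then $\zeta$ depends only on the projection of $\sigma$ on $V$, and we call $n_*=\dim V$ the *number of sources*. A single source means $n_*=1$, that is, $\zeta=F(\phi)$ with $\phi=e\cdot\sigma$ for a fixed unit vector $e$.

Four non-coplanar points form a tetrahedron, whose six edges $r_{ij}=|\mathbf x_i-\mathbf x_j|$ can be varied independently. For local observables $O_i=F_i(\sigma(\mathbf x_i))$ with the same regularity as $N$, define
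$$D_{12|34}=\frac{\partial^2\langle O_1O_2O_3O_4\rangle}{\partial r_{12}\,\partial r_{34}}, \tag{4}$$
and likewise for the other two pairs of opposite edges. The correlator includes its disconnected parts. Unless stated otherwise, all four observables are $\zeta$.

A Gaussian density $p$ with non-singular covariance $\Sigma$ obeys $\partial p/\partial\Sigma_{\alpha\beta}=\partial_\alpha\partial_\beta p$ for $\alpha\neq\beta$. Integrating by parts gives Price's theorem [13], $\partial\langle f\rangle/\partial\Sigma_{\alpha\beta}=\langle\partial_\alpha\partial_\beta f\rangle$. For $f$ of exponential growth, $\langle f\rangle$ is also real-analytic in $\Sigma$. Applying the theorem to two opposite edges differentiates each observable once, so
$$D_{12|34}=\big\langle (g_1\cdot W_{12}\,g_2)\,(g_3\cdot W_{34}\,g_4)\big\rangle . \tag{5}$$
Here $g_i=\nabla F_i(\sigma(\mathbf x_i))$, $W_{ij}=W(r_{ij})$, and $W(r)$ is the diagonal matrix with entries $w_a(r)=-\rho_a'(r)$.

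If all the observables are functions of one field $\phi$, each $g_i$ equals $e$ times a scalar $f_i$. Then $D_{12|34}=w_{12}w_{34}\langle f_1f_2f_3f_4\rangle$, where $w_{ij}=w(r_{ij})$ and $w=e\cdot We$ is minus the slope of the correlation function of $\phi$. The last average does not depend on the pairing. Hence *every single-source model satisfies*
$$w_{13}w_{24}\,D_{12|34}=w_{12}w_{34}\,D_{13|24} \tag{6}$$
*and its permutations, exactly and on every tetrahedron.* In the variables $\int w\,dr$, this has the form of John's ultrahyperbolic equation [15].

For a scale-invariant field, $w\propto1/r$ up to corrections that are power suppressed by the cutoffs. With this $w$, the identity has no free parameters. Writing $C$ and $G_c$ for the connected two- and four-point functions of $\zeta$, it says that
$$r_{12}r_{34}\left[\frac{\partial^2G_c}{\partial r_{12}\,\partial r_{34}}+C'(r_{12})\,C'(r_{34})\right] \tag{7}$$
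is the same for all three pairings. A power-law tilt only changes the exponent in the prefactor.

**Diagrammatic interpretation.** The diagrams of [12,16] show why loops respect (6). Let $\rho_{ij}$ be the correlation of $\phi$ between two points. A graph with $m_{ij}$ lines joining $i$ to $j$ contributes
$$h_{d_1}h_{d_2}h_{d_3}h_{d_4}\prod_{i<j}\frac{\rho_{ij}^{m_{ij}}}{m_{ij}!},\qquad d_i=\sum_{j\ne i}m_{ij}, \tag{8}$$
where $h_d=\langle F^{(d)}\rangle$ is the dressed vertex. Removing the lines $(12),(34)$ and inserting $(13),(24)$ leaves every $d_i$ unchanged. The graphs on the two sides of (6) therefore match one by one.

For example, the one-loop term $\tfrac12h_1^2h_3^2\,\rho_{12}\rho_{34}\rho_{13}^2$ is the $g_{\rm NL}^2$ correction that spoils the saturation of (1). Its partner is the disconnected term $\tfrac16h_1^2h_3^2\,\rho_{13}^3\rho_{24}$. Differentiating the first in $\rho_{12},\rho_{34}$ and the second in $\rho_{13},\rho_{24}$ gives $\tfrac12h_1^2h_3^2\rho_{13}^2$ in both cases. With several sources the same move changes how the field indices are contracted, and the matching can fail.

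**Long modes and the bispectrum–trispectrum relation.** Take a regular tetrahedron of side $R$, with $\rho_a(R)\ge0$ and $w_a(R)\ge0$. The spectra are otherwise arbitrary and may differ from field to field. The joint distribution at the four vertices is exactly that of
$$\sigma(\mathbf x_i)=\sigma_L+s_i ,$$
where the five Gaussian vectors are independent. The components of $\sigma_L$ have variance $\rho_a(R)$, and those of each $s_i$ have variance $1-\rho_a(R)$. This is the long–short split of [10], but here it involves no approximation.

Let a bar denote the average over $s$ at fixed $\sigma_L$, and let $v=\overline{\zeta^2}-\bar\zeta^{\,2}$ be the local variance. With gradients taken in $\sigma_L$ and $W=W(R)$, define
$$\mathsf P=\nabla\bar\zeta\cdot W\nabla\bar\zeta,\qquad \mathsf B=\nabla v\cdot W\nabla\bar\zeta,\qquad \mathsf T=\nabla v\cdot W\nabla v. \tag{9}$$
Then, for $O_1=O_2=\zeta^2$ and $O_3=O_4=\zeta$,
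$$D_{12|34}-D_{13|24}=\langle\mathsf P\mathsf T-\mathsf B^2\rangle\ \ge\ 0, \tag{10}$$
*with equality for a single source.*

To prove this, average (5) over the independent $s_i$. This replaces $g_1,g_2$ by $\nabla\overline{\zeta^2}$ and $g_3,g_4$ by $\nabla\bar\zeta$. The left side of (10) becomes the average of the Gram determinant of these two vectors in the metric $W$. Since $\nabla\overline{\zeta^2}=\nabla v+2\bar\zeta\,\nabla\bar\zeta$, the determinant equals $\mathsf{PT}-\mathsf B^2$. It is non-negative by Cauchy–Schwarz, and it vanishes when both vectors lie along $e$.

The left side of (10) is built from correlators of $\zeta$ alone and requires no knowledge of the spectra. To compare it with (2), take a common spectrum and work at lowest order in $s$. Then $\bar\zeta=N(\sigma_L)$ and $v=(1-\rho)N_aN_a$, where subscripts on $N$ denote derivatives. This gives
$$\mathsf P=wN_aN_a,\qquad \mathsf B=2w(1-\rho)N_aN_{ab}N_b,\qquad \mathsf T=4w(1-\rho)^2N_aN_{ab}N_{bc}N_c .$$
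These are the tree-level spectra of a patch, with $w$ and $1-\rho$ in place of the soft and hard field spectra. Averaging over $\sigma_L$ reproduces (2), so (10) is its exact completion.

Neither version is a complete test. Consider $n$ fields with a common spectrum and
$$N=F\big(|\sigma+\sigma_0|^2\big), \tag{11}$$
with $\sigma_0$ a constant background. Examples are a complex curvaton or a set of identical curvatons. Here $n_*=n$. However, every statistic of a patch depends on the long mode only through $|\sigma_L+\sigma_0|$, so all their gradients are parallel. These models therefore saturate (2) at every order and (10) exactly. For the same reason they saturate (1) and the tower of [6] at tree level.

**Counting the sources.** The missing information appears when two opposite edges are shortened. We need one preliminary fact. Let $\mu,s,s'$ be independent, centred, non-degenerate Gaussian vectors, with $s$ and $s'$ identically distributed. Then *for every $\sigma_L$ the matrix*
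$$M_{ab}=\big\langle N_a(\sigma_L+\mu+s)\,N_b(\sigma_L+\mu+s')\big\rangle_{\mu,s,s'} \tag{12}$$
*is symmetric and positive semidefinite, with rank $n_*$.*

Indeed, $M=\langle\tilde g\tilde g^{T}\rangle_\mu$, where $\tilde g=\langle\nabla N(\sigma_L+\mu+s)\rangle_s$. A vector $\eta$ is therefore in the kernel of $M$ exactly when $\eta\cdot\tilde g=0$ for all $\mu$. This says that the two-sided Laplace transform of $\eta\cdot\nabla N$, multiplied by a Gaussian, vanishes identically. It holds if and only if $\eta\cdot\nabla N\equiv0$, so the kernel is $V^\perp$.

Now choose $r_{12}=r_{34}=r$ and set the other four edges equal to $R>r$. Assume that $\rho_a(r)>\rho_a(R)\ge0$ and that $w_a>0$ at both lengths. Let $\kappa_-$ and $\kappa_+$ be the smallest and largest of the ratios $w_a(r)/w_a(R)$. Then $D_{13|24}>0$ and
$$\kappa_-^2\ \le\ \frac{D_{12|34}}{D_{13|24}}\ \le\ n_*\,\kappa_+^2, \tag{13}$$
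*and the first inequality is strict whenever $n_*\ge2$.* In particular, *for a common spectrum*
$$\mathcal N\equiv\frac{w(R)^2}{w(r)^2}\,\frac{D_{12|34}}{D_{13|24}}\quad\text{obeys}\quad 1\le\mathcal N\le n_*,\qquad \mathcal N=1\iff n_*=1 . \tag{14}$$
In the scale-invariant case the prefactor is $r^2/R^2$. One tetrahedron thus decides between one source and several, and it also bounds their number.

For the proof, split the fields at the vertices into three layers:
$$\sigma(\mathbf x_{1,2})=\sigma_L+\mu+s_{1,2},\qquad \sigma(\mathbf x_{3,4})=\sigma_L+\mu'+s_{3,4}.$$
All seven vectors are independent. The components of $\sigma_L$ have variance $\rho_a(R)$, those of $\mu$ and $\mu'$ have variance $\rho_a(r)-\rho_a(R)$, and those of the $s_i$ have variance $1-\rho_a(r)$. This reproduces the covariance exactly.

At fixed $\sigma_L$ the pairs $(1,2)$ and $(3,4)$ are independent, and both $g_1g_2^T$ and $g_3g_4^T$ average to the matrix (12). Setting $\tilde M=W(R)^{1/2}MW(R)^{1/2}$, Eq. (5) gives
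$$D_{12|34}=\Big\langle\Big(\sum_a\frac{w_a(r)}{w_a(R)}\tilde M_{aa}\Big)^2\Big\rangle,\qquad D_{13|24}=\langle{\rm tr}\,\tilde M^2\rangle . \tag{15}$$
The sum lies between $\kappa_-{\rm tr}\,\tilde M$ and $\kappa_+{\rm tr}\,\tilde M$. The matrix $\tilde M$ has exactly $n_*$ non-zero eigenvalues, all positive, so
$${\rm tr}\,\tilde M^2\le({\rm tr}\,\tilde M)^2\le n_*\,{\rm tr}\,\tilde M^2 .$$
The first inequality is strict unless $n_*=1$. Averaging over $\sigma_L$ proves (13) and (14).

All models of the form (11) with $n\ge2$ are therefore detected. As an explicit case, take $N=|\sigma|^2/2$ and write $\alpha=\rho(r)$, $\beta=\rho(R)$. Then $M=\sigma_L\sigma_L^T+(\alpha-\beta)\mathbb 1$. Using $\langle|\sigma_L|^2\rangle=n\beta$ and $\langle|\sigma_L|^4\rangle=n(n+2)\beta^2$, we find
$$\mathcal N=\frac{n\alpha^2+2\beta^2}{\alpha^2+(n+1)\beta^2}. \tag{16}$$
This tends to $n$ as $\beta/\alpha\to0$, so the upper bound in (14) is sharp.

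A weakly non-linear expansion shows what the earlier tests miss. For smooth $N$, with gradient $g$ and Hessian $H$ at the background, the lowest order is $M\simeq gg^T+(\alpha-\beta)H^2$. Hence
$$\mathcal N-1\simeq2(\alpha-\beta)\,\frac{|g|^2\,{\rm tr}H^2-|Hg|^2}{|g|^4}.$$
At tree level $6f_{\rm NL}/5=g\cdot Hg/|g|^4$ and $\tau_{\rm NL}=|Hg|^2/|g|^6$. For a scale-invariant spectrum, $(\alpha-\beta)|g|^2=\mathcal P_\zeta\ln(R/r)$. Therefore
$$\mathcal N-1\simeq2\mathcal P_\zeta\ln\frac Rr\left[\tau_{\rm NL}-\Big(\frac65f_{\rm NL}\Big)^2+\frac{{\rm tr}H_\perp^2}{|g|^4}\right], \tag{17}$$
where $H_\perp$ is the Hessian projected orthogonally to $g$. The first two terms are the Suyama–Yamaguchi excess. The last comes from fields that enter only quadratically around the background, and it is absent from (1) at tree level.

**A test that does not require the spectrum.** Equation (14) uses the ratio $w(r)/w(R)$, which is not known in advance. A multiple-source model might conceivably imitate a single source with a different spectrum. We now exclude this possibility.

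Let $I$ be an open interval of lengths, short enough that any six of them form a non-degenerate tetrahedron. Suppose that on $I$
$$\rho_a(r)=\rho(r)^{\Delta_a},\qquad 0<\rho<1,\qquad \rho'\neq0, \tag{18}$$
where the $\Delta_a$ are positive and their *distinct* values are linearly independent over the rationals. This covers a common spectrum of any shape, for which all $\Delta_a=1$. It also covers power-law correlations $(1+r^2/\ell^2)^{-\Delta_a}$ with generic different tilts.

Under these assumptions, *$n_*=1$ if and only if there is some function $w$, nowhere zero on $I$, for which the four-point function of $\zeta$ satisfies (6) on all tetrahedra with edges in $I$.* In other words, it suffices to check that $D_{12|34}/D_{13|24}$ factorizes over the edges as in (6).

If $n_*=1$, we take $w=e\cdot We$, which does not vanish by (18). We prove the converse in three steps.

*Step 1: eliminating $w$.* Let $x_a$ and $x'_a$ be the correlations of field $a$ along the edges 12 and 34. Let $y_a$ and $y'_a$ be those along 13 and 24. Write $X=(x,x')$ and $Y=(y,y')$, and leave the correlations along 14 and 23 implicit. With $N_a(i)=N_a(\sigma(\mathbf x_i))$, define
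$$\begin{aligned}\mathcal A(X;Y)&=\sum_{a,b}\Delta_ax_a\,\Delta_bx'_b\,\langle N_a(1)N_a(2)N_b(3)N_b(4)\rangle,\\ \mathcal B(X;Y)&=\sum_{a,b}\Delta_ay_a\,\Delta_by'_b\,\langle N_a(1)N_a(3)N_b(2)N_b(4)\rangle.\end{aligned} \tag{19}$$
By (5) and (18), the hypothesis reads $\mathcal A\,\omega(y)\omega(y')=\mathcal B\,\omega(x)\omega(x')$, where $\omega=w\rho/\rho'$ is non-zero. Introduce a third pair of edge variables $Z=(z,z')$. Direct substitution gives two identities that do not contain $\omega$:
$$\mathcal A(x,x';Z)\,\mathcal A(y,y';Z)\,\mathcal B(x,y';Z)\,\mathcal B(y,x';Z)=(\mathcal A\leftrightarrow\mathcal B), \tag{20}$$
$$\mathcal A(X;Y)\,\mathcal A(Y;Z)\,\mathcal B(X;Z)=(\mathcal A\leftrightarrow\mathcal B). \tag{21}$$

*Step 2: continuation to small correlations.* So far each edge variable has the form $x_a=e^{-\Delta_au}$, with $u=-\ln\rho$ in an open interval. Both sides of (20) and (21) are analytic in the $u$'s wherever the covariance matrices are positive definite. Increasing all the $u$'s by $t\ge0$ replaces each covariance matrix $\Sigma_a$ by
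$$e^{-\Delta_at}\Sigma_a+(1-e^{-\Delta_at})\mathbb 1,$$
which is still positive definite. The identities therefore continue to the region where all the $u$'s are large.

In that region both sides are absolutely convergent power series in the correlations. There is one variable for each edge and each distinct $\Delta_a$. By rational independence, different monomials are different exponentials of the $u$'s. Such a series vanishes only if all its coefficients do, as one sees by isolating the slowest exponential, one $u$ at a time. Hence (20) and (21) hold for all sufficiently small, independent values of these variables.

*Step 3: separating the pairs.* Set the correlations along 14 and 23 to zero, and take the others small and positive. Let $M(x)$ be the matrix (12) with $\sigma_L=0$, where $\mu$ and $s$ have variances $x_a$ and $1-x_a$. As $\epsilon\to0$ the pairs $(1,2)$ and $(3,4)$ become independent, so
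$$\mathcal A(X;\epsilon Z)\to c(x)c(x'),\qquad \epsilon^{-2}\mathcal B(X;\epsilon Z)\to K_Z(x,x'), \tag{22}$$
where
$$c(x)=\sum_a\Delta_ax_aM_{aa}(x)>0,\qquad K_Z(x,x')=\sum_{a,b}\Delta_az_a\,\Delta_bz'_b\,M_{ab}(x)M_{ab}(x').$$

Take this limit in (20), with $x'=x$ and $y'=y$. The factors of $c$ cancel, leaving
$$K_Z(x,y)^2=K_Z(x,x)\,K_Z(y,y).$$
This is equality in the Cauchy–Schwarz inequality for an inner product on matrices. Thus $M(x)=m(x)M^0$, where $m>0$ and $M^0$ is a fixed positive semidefinite matrix of rank $n_*$. It follows that $c(x)=m(x)\lambda(x)$ and $K_Z(x,x')=m(x)m(x')k(Z)$, with
$$\lambda(x)=\sum_a\Delta_ax_aM^0_{aa}>0,\qquad k(Z)=\sum_{a,b}\Delta_az_a\,\Delta_bz'_b\,(M^0_{ab})^2>0 .$$

The same limit in (21) now gives
$$\mathcal A(X;Y)\,\lambda(y)\lambda(y')=\mathcal B(X;Y)\,\lambda(x)\lambda(x'). \tag{23}$$
Put $Y=\epsilon Z$ in (23), divide by $\epsilon^2$, and use (22) once more. The result is $\lambda(z)\lambda(z')=k(Z)$. Choosing $z_a=z'_a\propto1/\Delta_a$ turns this into
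$$({\rm tr}\,M^0)^2={\rm tr}\,(M^0)^2 .$$
A non-zero positive semidefinite matrix with this property has rank one. Hence $n_*=1$, which completes the proof.

It is essential that the number of fields be finite. As $n\to\infty$, the model $\zeta=(|\sigma|^2-n)/\sqrt{2n}$ tends to a Gaussian field with correlation $\rho^2$, which is a single source.

**Conclusions:** For local non-Gaussianity, the four-point function alone decides whether the curvature perturbation has one source. Every single-source model satisfies (6), with no soft limit and no expansion in loops or logarithms. For spectra of the form (18), no multiple-source model satisfies it for any choice of $w$. For a known common spectrum, the single number (14) settles the question and gives a sharp lower bound on the number of sources, while (13) allows the spectra to differ. The loop-protected relation of [10] is the leading approximation to (10), and we have shown that it cannot detect the $O(n)$-symmetric models (11).

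These results assume the Ansatz (3). They omit gravitational corrections and any non-Gaussianity already present in the fields at horizon crossing. We have not proved the spectrum-independent converse for unequal spectra outside the class (18).

We have also made no forecast of detectability. The derivatives in (4) require three-dimensional data, because four points on a fixed sphere have only five independent separations. On large scales the signal (17) is suppressed by $\mathcal P_\zeta$, and at that order it can be mimicked by a change in $w$, so the spectrum-independent test begins at higher order. There (10) should be the more accessible relation, since it retains the tree-level sensitivity of (1). The complete tests have their largest signal in strongly non-Gaussian regimes, where $\mathcal N-1$ can be of order one, as in (16).

**References**

[1] T. Suyama, T. Takahashi, M. Yamaguchi and S. Yokoyama, arXiv:1009.1979.

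[2] T. Suyama and M. Yamaguchi, Phys. Rev. D 77, 023505 (2008).

[3] K. M. Smith, M. LoVerde and M. Zaldarriaga, arXiv:1108.1805.

[4] V. Assassi, D. Baumann and D. Green, arXiv:1204.4207.

[5] D. Green, Y. Huang, C.-H. Shen and D. Baumann, arXiv:2310.02490.

[6] Z. Kenton and D. J. Mulryne, arXiv:1605.03435.

[7] P. L. Taylor, X. Chen, C. M. Hirata and C. Shiveshwarkar, arXiv:2609.36002.

[8] C. T. Byrnes, S. Nurmi, G. Tasinato and D. Wands, arXiv:1111.2721.

[9] N. S. Sugiyama, arXiv:1201.4048.

[10] G. Tasinato, C. T. Byrnes, S. Nurmi and D. Wands, arXiv:1207.1772.

[11] D. H. Weinberg, Mon. Not. R. Astron. Soc. 254, 315 (1992); R. J. Scherrer et al., arXiv:0909.5187.

[12] H. Veermäe, arXiv:2602.10151.

[13] R. Price, IRE Trans. Inf. Theory 4, 69 (1958); F. Voigtlaender, arXiv:1710.03576.

[14] P. G. Constantine, E. Dow and Q. Wang, SIAM J. Sci. Comput. 36, A1500 (2014).

[15] F. John, Duke Math. J. 4, 300 (1938).

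[16] C. T. Byrnes, K. Koyama, M. Sasaki and D. Wands, arXiv:0705.4096.
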